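\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
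\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\ent}{\mathfrak{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Controlled McKean--Vlasov SPDEs without uniqueness]{A limit theory for controlled McKean--Vlasov SPDEs without uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mean field limit theorem for controlled stochastic partial differential equations whose state equation may be ill posed. No continuity or monotonicity in the state is assumed, and the noise may be degenerate and controlled. If the interaction is Lipschitz in the Cameron--Martin directions of the noise, then set-valued propagation of chaos holds and the value functions converge. For interactions through finitely many smooth observables we obtain the optimal rate \(n^{-1/2}\). We show that the Cameron--Martin condition is sharp, and that it can be dropped if the planner may correct the mean field at a price. The results cover Leray solutions of the three-dimensional stochastic Navier--Stokes equations, with a rate that is uniform in the viscosity.
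\end{abstract}

\maketitle

\section{Introduction}

Mean field control replaces the control of a large interacting population by the control of one McKean--Vlasov equation. In finite dimensions this replacement was justified by Lacker \cite{L17}, and with common noise by Djete, Possama\"i and Tan \cite{DPT}. For stochastic partial differential equations (SPDEs) it was justified by Criens \cite{C} in the variational framework and by Criens and Ritter \cite{CR} in the semigroup framework. The last two papers express the result as \emph{set-valued propagation of chaos}: the set of attainable laws of empirical distributions converges, in the Hausdorff metric, to the set of mixtures of mean field solutions.

Each of these theorems has two halves. Compactness shows that limits of particle systems solve the mean field equation. The converse, that every mean field solution is attained, rests on a Lipschitz or monotonicity hypothesis which makes the state equation well posed. The hypothesis of \cite{C} excludes the Navier--Stokes equations, and it is asked there whether local monotonicity would be enough. That would admit the two-dimensional equations. In three dimensions no uniqueness theorem is available, and Leray solutions of the forced deterministic equation can be non-unique \cite{ABC}. Our aim is a limit theory that does not use uniqueness.

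To describe the results, consider \(n\) particles
\[
dX^k_t=b(t,\alpha^k_t,X^k_t,\zeta^k_t)\,dt+\sigma(t,\alpha^k_t,X^k_t,\zeta^k_t)\,dW^k_t,\qquad X^k_0=x,
\]
driven by independent cylindrical Brownian motions. The controls \(\alpha^k\) may depend on all available information. In the usual model, which we call \emph{exact}, every input \(\zeta^k\) equals the mean field
\[
z^n_t=\frac1n\sum_{i=1}^n\varphi(X^i_t).
\]
The observable \(\varphi\) is bounded and Banach space valued, and the choice \(\varphi(y)=\delta_y\) gives general dependence on the empirical distribution. We admit every weak solution that satisfies an energy inequality.

Our main theorem has two layers. The first makes no assumption on how the input enters the coefficients. We let \(\zeta^k\) differ from \(z^n\) and record the size of the difference, the \emph{defect}. We prove that the joint laws of empirical distribution and defect converge, as sets, to their mean field counterparts. In particular, the value functions converge whenever the planner can buy corrections of the mean field.

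The second layer concerns exact systems. We assume that a change of the input changes the drift by \(\sigma u\), where \(u\) is Lipschitz in the input. Then set-valued propagation of chaos holds and the value functions converge. In both layers the rate is \(n^{-1/2}\) if \(\varphi\) is smooth and finite dimensional. The rate is optimal, and its constant involves no modulus of continuity of the dynamics.

A second theorem shows that the assumption of the second layer is sharp. For additive noise \(\sigma\) and an interaction in a direction \(e\), the exact limit theory holds for all bounded continuous drifts along \(e\) if and only if \(e\) lies in the range of \(\sigma\). A dense range is not enough.

As an application we treat interacting controlled Navier--Stokes equations on the three-dimensional torus. For fluids coupled through finitely many noisy Fourier modes, the values over Leray solutions converge at rate \(n^{-1/2}\), uniformly in the viscosity. To our knowledge, no two-sided limit theorem was known for the three-dimensional equations, with or without controls.

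We turn to related work. Hong, Li and Liu \cite{HLL} construct McKean--Vlasov solutions in three dimensions and prove propagation of chaos in two. Hong, Liu and Yang \cite{HLY} obtain rates for uncontrolled SPDEs under local monotonicity conditions. Rates for controlled systems were obtained by Cardaliaguet, Daudin, Jackson and Souganidis \cite{CDJS} and by Daudin, Delarue and Jackson \cite{DDJ}. Munoz \cite{M} found the optimal rate for Wasserstein-Lipschitz costs. These three papers treat finite dimensional states with constant nondegenerate noise, and their arguments use the regularity of the dynamics.

The main step of our proof is a maximal inequality, Proposition~\ref{prop:max}, which replaces the law of large numbers for arbitrarily correlated controls. It uses the superhedging duality of El Karoui and Quenez \cite{EQ} in place of a value function, and Dudley's chaining in the form of \cite{T}. The estimate of quadratic variations in its proof is familiar from reflected backward equations \cite{EKPPQ}. Absorbing errors by a negative drift recalls the offset method of \cite{LRS}, and the treatment of unbounded envelopes recalls \cite{O}. Comparing each realization of the particle system with its own mean field competitor is also the plan of \cite{M}, where the competitor is built from the heat flow. The passage from a mean field solution to an exact particle system is the Girsanov and entropy argument of \cite{JW,L18}.

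Section~\ref{sec:main} contains the framework and the results, Section~\ref{sec:NS} the Navier--Stokes example, and Section~\ref{sec:proof} the proofs. Three auxiliary facts are collected in Appendix~\ref{sec:app}.

\smallskip
\noindent\textbf{Remarks on Notation.} We write \(\cP(S)\) for the Borel probability measures on a Polish space \(S\), \(\mu(f)\) for an integral, \(L_2(\bU;\bH)\) for the Hilbert--Schmidt operators, and \(\Var\) for the total variation of a path on \([0,T]\). Filtrations satisfy the usual conditions. Constants may change from line to line.

\section{Limit Theory for Controlled SPDEs without Uniqueness}\label{sec:main}

\subsection{Motivation}
If the state equation has several solutions, we let the planner choose among them. Non-uniqueness then acts like an additional control, and a set-valued limit is the natural one to ask for. It can still fail. The equation \(y'=\sqrt{|y|}+z^2\), \(y_0=0\), has the solution \(y=0\) when \(z=0\), and loses it under an arbitrarily small fluctuation of \(z\). Our results say that this sensitivity to the input is the only obstruction, and that noise in the direction of the interaction removes it.

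What replaces regularity is the following observation. Fix one particle and change the probability measure in any absolutely continuous way that keeps its own noise Brownian. The particle still solves the state equation. By duality, every functional of this particle is therefore dominated, up to an arbitrarily small error, by its optimal one-particle value plus a stochastic integral against its own noise. These integrals are orthogonal, however the controls are correlated.

\subsection{The Setting and Notation}
Fix \(T>0\), separable Hilbert spaces \(\bU\) and \(\bH\subset\bV\) with \(\|\cdot\|_\bV\le\|\cdot\|_\bH\), an initial value \(x\in\bH\), and a Polish action space \(F\). Relaxed controls are included by taking for \(F\) a space of probability measures.

Let \(\bK\) be a separable Banach space and \(\bB\) a closed convex subset of its closed unit ball. The \emph{observable} is a Borel map \(\varphi\colon\bH\to\bB\), extended to \(\bV\) by a constant in \(\bB\). We write \(\|\cdot\|_T\) for the norm of \(L^2([0,T];\bK)\). A map is called \emph{smooth} if it has the form
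\[
y\mapsto g(\la y,v_1\ra_\bV,\dots,\la y,v_d\ra_\bV),
\]
where \(v_1,\dots,v_d\in\bV\), \(\bK_0\subset\bK\) is a finite dimensional subspace and \(g\in C^2_b(\bR^d;\bK_0)\).

The path space of state and control is the Polish space \(\Theta:=C([0,T];\bV)\times L^0([0,T];F)\), with coordinates \((X,\alpha)\). The mean field of \(\mu\in\cP(\Theta)\) is
\[
z^\mu_t:=\int\varphi(X_t)\,d\mu\in\bB.
\]
Fix an arbitrary sequence of Borel functions \(\psi_i\colon\Theta\to[-1,1]\), and set
\begin{equation}\label{eq:d}
\sd(\mu,m):=\|z^\mu-z^m\|_T+\sum_{i=1}^\infty2^{-i}|\mu(\psi_i)-m(\psi_i)|,\qquad \mu,m\in\cP(\Theta).
\end{equation}
This is a bounded, Borel and separable pseudometric, because it is the pull-back of the norm of \(L^2([0,T];\bK)\times\ell^1\) under a bounded Borel map.

\subsection{The Coefficients}
Let \(\cN\colon\bH\to[0,\infty]\) be Borel. Let \(b\), \(\sigma\) and \(\rho\) be Borel maps on \([0,T]\times F\times\bH\times\bB\) with values in \(\bV\), \(L_2(\bU;\bH)\) and \(\bR\), respectively.

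\begin{definition}\label{def:sol}
A \emph{solution} is a tuple \((X,\alpha,\zeta,W)\) on some filtered probability space with the following properties. The process \(W\) is a cylindrical Brownian motion over \(\bU\). The control \(\alpha\) and the input \(\zeta\) are progressive, with values in \(F\) and \(\bB\). The process \(X\) is adapted, with paths that are continuous in \(\bV\) and bounded in \(\bH\). Almost surely, for all \(t\in[0,T]\),
\begin{gather}
X_t=x+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,\label{eq:state}\\
\|X_t\|_\bH^2+2\int_0^t\cN(X_s)\,ds\le\|x\|_\bH^2+\int_0^t\rho_s\,ds+2\int_0^t\la X_s,\sigma_s\,dW_s\ra_\bH,\label{eq:energy}
\end{gather}
where \(b_s,\sigma_s,\rho_s\) are evaluated at \((s,\alpha_s,X_s,\zeta_s)\). The \emph{law} of the solution is the law \(m\) of \((X,\alpha)\), and its \emph{defect} is \(\Delta:=E\|\zeta-z^m\|_T\).
\end{definition}

The first layer of the main theorem needs the following condition.

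\begin{condition}\label{cond:1}\leavevmode
\begin{enumerate}[\upshape(i)]
\item There are \(\kappa,q>0\) such that, for all \((t,a,y,z)\),
\begin{align*}
\|b(t,a,y,z)\|_\bV&\le\kappa(1+\cN(y))(1+\|y\|_\bH^q),\\
\|\sigma(t,a,y,z)\|^2_{L_2(\bU;\bH)}+|\rho(t,a,y,z)|&\le\kappa(1+\|y\|_\bH^2).
\end{align*}
\item At least one solution exists.
\item The infimum over smooth \(\varphi_0\) of
\[
\delta(\varphi_0):=\sup_{\textup{solutions}}\big(E\|\varphi(X)-\varphi_0(X)\|_T^2\big)^{1/2}
\]
is zero.
\end{enumerate}
\end{condition}

Part (iii) is trivial for smooth \(\varphi\). It holds for every continuous \(\varphi\) if the sublevel sets of \(\cN+\|\cdot\|_\bH^2\) are relatively compact in \(\bH\); see Lemma~\ref{lem:approx}. The second layer also needs the interaction to act in the Cameron--Martin directions.

\begin{condition}\label{cond:2}
The coefficient \(\sigma\) does not depend on \(z\), and there is a Borel map \(h\colon[0,T]\times F\times\bH\times\bB\to\bU\) such that, for all \((t,a,y)\) and \(z,z'\in\bB\), the vector \(u:=h(t,a,y,z')-h(t,a,y,z)\) satisfies \(\|u\|_\bU\le\kappa\|z'-z\|_\bK\) and
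\begin{align*}
b(t,a,y,z')-b(t,a,y,z)&=\sigma(t,a,y)u,\\
\rho(t,a,y,z')-\rho(t,a,y,z)&=2\la y,\sigma(t,a,y)u\ra_\bH.
\end{align*}
\end{condition}

The last identity says that the work of the interaction force appears in the energy balance.

\subsection{Particle Systems and Mean Field Limits}

\begin{definition}
An \emph{\(n\)-particle system} consists of solutions \((X^k,\alpha^k,\zeta^k,W^k)\), \(k=1,\dots,n\), on one filtered probability space, with independent \(W^1,\dots,W^n\). Its empirical distribution and its defect are
\[
\mu^n:=\frac1n\sum_{k=1}^n\delta_{(X^k,\alpha^k)},\qquad\Delta^n:=\frac1n\sum_{k=1}^n\|\zeta^k-z^{\mu^n}\|_T.
\]
The system is \emph{exact} if \(\Delta^n=0\) almost surely. Let \(\hR^n\) be the set of laws of \((\mu^n,\Delta^n)\) over all systems, and \(\cR^n\) the set of laws of \(\mu^n\) over all exact systems.
\end{definition}

\begin{definition}
Let \(\hC^0\) be the set of pairs \((m,\Delta)\) formed by the law and the defect of a solution, and let \(\cC^0:=\{m\colon(m,0)\in\hC^0\}\). Let \(\hR^0\) and \(\cR^0\) be the sets of probability measures that are concentrated on a Borel subset of \(\hC^0\) and \(\cC^0\), respectively.
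\end{definition}

Thus \(\cR^n\) describes the usual controlled particle system, and \(\cC^0\) consists of the laws of solutions to the controlled McKean--Vlasov equation.

On \(\cP(\Theta)\times\bR_+\) we use the pseudometric \(\sd(\mu,m)+|r-r'|\). On either space, \(\sw\) denotes the associated \(1\)-Wasserstein distance, and \(\sh\) the Hausdorff distance built from \(\sw\). For a bounded Borel reward \(G\colon\cP(\Theta)\to\bR\) and a price \(K\ge0\), the values are
\begin{align*}
V^n(G)&:=\sup_{\text{exact systems}}E[G(\mu^n)],&V^0(G)&:=\sup_{m\in\cC^0}G(m),\\
V^n_K(G)&:=\sup_{\text{all systems}}E[G(\mu^n)-K\Delta^n],&V^0_K(G)&:=\sup_{(m,\Delta)\in\hC^0}\big(G(m)-K\Delta\big).
\end{align*}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Assume Condition~\ref{cond:1}. There is a sequence \(\eps_n\to0\), which does not depend on \((\psi_i)\), such that the following hold for all \(n\) and all \(G\) that are \(1\)-Lipschitz for \(\sd\).
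\begin{enumerate}[\upshape(i)]
\item \(\sh(\hR^n,\hR^0)\le\eps_n\).
\item \(|V^n_K(G)-V^0_K(G)|\le(1\vee K)\,\eps_n\) for every \(K\ge0\).
\end{enumerate}
If Condition~\ref{cond:2} holds as well, the sequence can be chosen such that also:
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
\item \(\cR^n\) and \(\cR^0\) are nonempty, and \(\sh(\cR^n,\cR^0)\le\eps_n\).
\item \(|V^n(G)-V^0(G)|\le\eps_n\).
\end{enumerate}
In both layers:
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{4}
\item If \(\varphi\) is smooth, one can take \(\eps_n=Cn^{-1/2}\), where \(C\) depends only on \(T,\kappa,q,\|x\|_\bH\) and \(\varphi\).
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}\leavevmode
\begin{enumerate}[(i)]
\item The rate in (v) is optimal. Let \(X\) be an uncontrolled real Brownian motion started at zero, \(\psi_1=\sin X_T\) and \(G(\mu)=\pm\frac12|\mu(\psi_1)|\). Then \(V^0(G)=0\), while \(|V^n(G)|\) has exact order \(n^{-1/2}\).

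\item General dependence on the distribution is included. Let \(\bK\) be the closed span of the Dirac measures in the dual of the bounded Lipschitz functions on \(\bH\), and take \(\bB=\cP(\bH)\) and \(\varphi(y)=\delta_y\). Then \(z^\mu_t\) is the law of \(X_t\) under \(\mu\).

\item The theorem also extends the finite dimensional theory, where \cite[Theorem~2.12]{L17} assumes Lipschitz coefficients. On \(\bR^d\), let \(b\) and \(\sigma\) be bounded and measurable. Let \(\sigma\sigma^*\) be uniformly elliptic and \(\sigma\) independent of the measure, and let \(b\) be Lipschitz in the measure for the bounded Lipschitz metric. Both conditions hold with \(\cN=0\), with \(\rho\) given by It\^o's formula, and with \(h=\sigma^*(\sigma\sigma^*)^{-1}b\). Solutions exist \cite[Section~2.6]{K}, but for \(d\ge3\) they need not be unique in law \cite{N}.

\item The proof of (i) and (ii) uses the norm in the defects only through its Lipschitz property. It may be replaced by \(\|\cdot\|_T^2\wedge4T\), which gives a quadratic cost for corrections.

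\item The theorem does not contain the one in \cite{C}. Our observables are bounded, we impose \eqref{eq:energy} in place of the moment constraints used there, and we do not claim continuity in \(x\). Condition~\ref{cond:2} is not comparable with monotonicity. For locally monotone equations that violate it, we obtain only the first layer.
\end{enumerate}
\end{remark}

The freedom in the choice of \((\psi_i)\) gives convergence for continuous rewards, in any topology in which the mean field solutions are tight.

\begin{corollary}\label{cor:cont}
Assume Conditions~\ref{cond:1} and~\ref{cond:2}. Let \(\pi\) be a Borel map from \(\Theta\) into a Polish space \(S\) such that \(\{m\circ\pi^{-1}\colon m\in\cC^0\}\) is tight. Take \(\psi_i=g_i\circ\pi\), where \((g_i)\subset C(S;[-1,1])\) is convergence determining. Let \(G(\mu)=g(\mu\circ\pi^{-1})\) with \(g\in C_b(\cP(S))\).
\begin{enumerate}[\upshape(i)]
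\item \(V^n(G)\to V^0(G)\).
\item If \(\Pi^n\in\cR^n\) and \(\Pi^n(G)-V^n(G)\to0\), then there are \(\widetilde\Pi^n\in\cR^0\) with \(\sw(\Pi^n,\widetilde\Pi^n)\to0\) and \(\widetilde\Pi^n(G)\to V^0(G)\).
\item If \(\Pi\in\cR^0\) and \(\Pi(G)=V^0(G)\), then there are \(\Pi^n\in\cR^n\) with \(\sw(\Pi^n,\Pi)\to0\) and \(\Pi^n(G)-V^n(G)\to0\).
\end{enumerate}
\end{corollary}

\begin{proof}
The series \(\sum_i2^{-i}|\mu(g_i)-m(g_i)|\) metrizes \(\cP(S)\), and the images of the measures in \(\cC^0\) lie in a compact set. Since \(g\) is bounded and continuous, for every \(\eta>0\) there is an \(L\) with
\[
|G(\mu)-G(m)|\le\eta+L\,\sd(\mu,m),\qquad\mu\in\cP(\Theta),\ m\in\cC^0.
\]
Hence \(|\Pi'(G)-\Pi(G)|\le\eta+L\,\sw(\Pi',\Pi)\) whenever \(\Pi\in\cR^0\). All three claims now follow from Theorem~\ref{thm:main}~(iii).
\end{proof}

Our second theorem shows that Condition~\ref{cond:2} is sharp. Take \(\bH=\bV\), \(x=0\), \(\bK=\bR\), \(\bB=[-1,1]\), and let \(F\) be a singleton. For \(\beta\in C_b(\bH)\) and \(e\in\bH\), consider
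\begin{equation}\label{eq:sharp}
dX_t=\big(\beta(X_t)+\zeta_t^2\big)\,e\,dt+\sigma\,dW_t.
\end{equation}
We put \(\cN=0\) and choose \(\rho\) such that \eqref{eq:energy} is It\^o's formula.

\begin{theorem}\label{thm:sharp}
Let \(\sigma\in L_2(\bU;\bH)\setminus\{0\}\) and \(e\in\bH\). The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item \(e\in\sigma(\bU)\).
\item For all \(\beta,g\in C_b(\bH)\) and all smooth \(\varphi\colon\bH\to[-1,1]\), the values of \(G(\mu)=\int g(X_T)\,d\mu\) for equation \eqref{eq:sharp} satisfy \(V^n(G)\to V^0(G)\).
\end{enumerate}
\end{theorem}

\section{Example: Mean Field Control for the 3D Navier--Stokes Equations}\label{sec:NS}

Let \(\bH\) be the space of divergence free, mean zero vector fields in \(L^2(\mathbb T^3;\bR^3)\). Let \(\bV\) be its completion in \(H^{-3}\), and \(\mathsf P\) the Leray projection. For a viscosity \(\nu\in(0,1]\), consider
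\begin{equation}\label{eq:NS}
dX^k=\big[\nu\nabla^2X^k-\mathsf P\operatorname{div}(X^k\otimes X^k)+f(\alpha^k)+g(X^k,\zeta^k)\big]dt+\sigma(\alpha^k)\,dW^k,
\end{equation}
where \(\nabla^2\) is the Laplacian. The maps \(f\colon F\to\bH\) and \(\sigma\colon F\to L_2(\bU;\bH)\) are bounded and Borel. The map \(g\colon\bH\times\bB\to\bH\) is continuous with \(\|g(y,z)\|_\bH\le C(1+\|y\|_\bH)\). We set
\[
\cN(y):=\nu\|\nabla y\|_{L^2}^2,\qquad\rho:=2\la y,f(a)+g(y,z)\ra_\bH+\|\sigma(a)\|^2_{L_2(\bU;\bH)}.
\]
Solutions in the sense of Definition~\ref{def:sol} are then the martingale solutions that satisfy Leray's energy inequality from time zero almost surely.

\begin{theorem}\label{thm:NS}
Let \(\varphi\) be continuous on \(\bH\).
\begin{enumerate}[\upshape(i)]
\item Parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} hold for \eqref{eq:NS}.
\item Suppose that \(g(y,z')-g(y,z)=\sigma(a)\big(h(a,y,z')-h(a,y,z)\big)\) for a Borel map \(h\) that is uniformly Lipschitz in \(z\). Then parts \textup{(iii)} and \textup{(iv)} hold as well. If \(F\) is compact, Corollary~\ref{cor:cont} applies to the state in \(C([0,T];\bV)\cap L^2([0,T];\bH)\) together with the relaxed control \(\delta_{\alpha_t}(da)\,dt\).
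\item If \(\varphi\) is smooth, the rate is \(Cn^{-1/2}\), with \(C\) independent of \(\nu\).
\end{enumerate}
\end{theorem}

\begin{proof}
As \(H^2\subset L^\infty\), we have \(\|\mathsf P\operatorname{div}(y\otimes y)\|_\bV\le C\|y\|_\bH^2\). So Condition~\ref{cond:1}~(i) holds with \(q=2\) and a constant \(\kappa\) independent of \(\nu\). Condition~\ref{cond:1}~(iii) follows from Rellich's theorem and Lemma~\ref{lem:approx}.

For Condition~\ref{cond:1}~(ii), fix a constant control and a constant input, and use the Galerkin scheme of \cite{FG}. After passing to a subsequence and changing the probability space, the approximations converge almost surely in \(C([0,T];\bV)\cap L^2([0,T];\bH)\), together with their driving noises, to a solution of \eqref{eq:state}. They satisfy \eqref{eq:energy} with equality, with projected data. The right hand sides converge in probability, uniformly in time; see \cite[Lemma~2.1]{DGT} for the stochastic integrals. The left hand side is lower semicontinuous for every \(t\). Hence the limit satisfies \eqref{eq:energy}.

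The hypothesis in (ii) gives Condition~\ref{cond:2}. By Lemma~\ref{lem:mom}, \eqref{eq:state} and Kolmogorov's criterion, the norms of all solutions in \(L^\infty([0,T];\bH)\), \(L^2([0,T];H^1)\) and \(C^{1/4}([0,T];\bV)\) are uniformly bounded in expectation. The Arzel\`a--Ascoli theorem and interpolation give tightness of the states. The relaxed controls range over a compact space.
\end{proof}

\begin{example}[Coupling through low modes]
Let \(\mathsf P_N\) be the projection onto finitely many Fourier modes. Suppose that the noise acts on these modes: there is a bounded Borel map \(r\colon F\to L(\mathsf P_N\bH;\bU)\) with \(\sigma(a)r(a)=\mathrm{id}\). The noise can be arbitrarily weak, and it may vanish on all other modes. Take
\[
g(y,z)=c\,(z-\mathsf P_Ny),\qquad\varphi(y)=\chi(\mathsf P_Ny)\,\mathsf P_Ny,
\]
where \(\chi\) is a smooth cut-off with arbitrarily large compact support, and \(\bK=\mathsf P_N\bH\) carries a rescaled norm. Each fluid relaxes towards the ensemble average of the low modes. Theorem~\ref{thm:NS} gives
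\[
\sup_{\nu\in(0,1]}|V^n(G)-V^0(G)|\le Cn^{-1/2}
\]
for all rewards that are \(1\)-Lipschitz for \(\sd\).
\end{example}

\begin{example}[Stokes drag]
Take \(g(y,z)=c\,(z-y)\), let \(\bB\) be a ball in \(\bH\), rescale the norm accordingly, and let \(\varphi\) be the radial projection onto \(\bB\). This is a saturated version of the drag force in \cite{HLL}, and it acts on all modes. The correction \(c\,(\zeta^k-z^{\mu^n})\) is an additional body force. If the planner can apply such forces at a linear or quadratic cost, subject to \(\zeta^k\in\bB\), then the values converge for every \(\sigma\), including \(\sigma=0\).
\end{example}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proof}

Section~\ref{sec:prelim} records elementary properties of solutions, and Section~\ref{sec:max} proves the maximal inequality. The two layers of Theorem~\ref{thm:main} and then Theorem~\ref{thm:sharp} follow in this order.

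\subsection{Preliminaries}\label{sec:prelim}
We assume Condition~\ref{cond:1}~(i).

\begin{lemma}\label{lem:mom}
For every \(p\ge1\) there is a constant \(C_p\), depending only on \(p,T,\kappa\) and \(\|x\|_\bH\), such that every solution satisfies
\[
E\Big[\sup_{t\le T}\|X_t\|_\bH^{2p}+\Big(\int_0^T\cN(X_t)\,dt\Big)^p\Big]\le C_p.
\]
\end{lemma}

\begin{proof}
Let \(Y\) be the right hand side of \eqref{eq:energy}. It is a continuous semimartingale with \(Y\ge\|X\|_\bH^2\). Its drift is bounded by \(\kappa(1+Y)\), and \(d\la Y\ra\le4\kappa(1+Y)^2\,dt\). Stopping, the Burkholder--Davis--Gundy inequality and Gronwall's lemma bound all moments of \(\sup_tY_t\). This variable dominates both terms.
\end{proof}

\begin{lemma}\label{lem:ops}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let \((X,\alpha,\zeta,W)\) be a solution under \(P\). If \(Q\ll P\) and \(W\) is a cylindrical Brownian motion under \(Q\), then the same tuple is a solution under \(Q\), for the completed filtration.
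\item Countable mixtures of solutions, of \(n\)-particle systems and of exact \(n\)-particle systems are again of the same kind.
\end{enumerate}
\end{lemma}

\begin{proof}
Stochastic integrals are limits in probability of elementary integrals, so those under \(P\) are versions of those under \(Q\). The requirements in Definition~\ref{def:sol} hold almost surely, and (a) follows. For (b), take the disjoint union of the probability spaces and choose the component at time zero.
\end{proof}

\begin{lemma}\label{lem:approx}
If \(\varphi\) is continuous on \(\bH\) and the sets \(\{\cN+\|\cdot\|_\bH^2\le R\}\) are relatively compact in \(\bH\), then Condition~\ref{cond:1}~\textup{(iii)} holds.
\end{lemma}

\begin{proof}
Fix \(R>0\) and \(\eta\in(0,1)\), and let \(Z\) be the closure of the sublevel set. A partition of unity approximates \(\varphi\) on \(Z\) by a continuous map with finite dimensional range. Real smooth maps form an algebra that contains the constants and separates points. So the Stone--Weierstrass theorem yields a smooth \(\varphi_0\) with \(\|\varphi-\varphi_0\|_\bK\le\eta\) on \(Z\). After a smooth cut-off in the range, \(\|\varphi_0\|_\bK\le3\) everywhere. By Lemma~\ref{lem:mom}, the expected time spent outside \(Z\) is at most \(C/R\). Thus \(\delta(\varphi_0)^2\le T\eta^2+16C/R\).
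\end{proof}

The next lemma reduces the Hausdorff estimates to two inequalities. In it, either \(\cC=\hC^0\) and \(Y^n=(\mu^n,\Delta^n)\), or \(\cC=\cC^0\), \(Y^n=\mu^n\) and only exact systems are considered.

\begin{lemma}\label{lem:red}
Suppose that \(\cC\ne\emptyset\) and that
\begin{enumerate}[\upshape(a)]
\item every system satisfies \(E[\dist(Y^n,\cC)]\le\eps\);
\item for every \(c\in\cC\), some system satisfies \(E[\dist(Y^n,c)]\le\eps\).
\end{enumerate}
Then the corresponding Hausdorff distance is at most \(\eps\).
\end{lemma}

\begin{proof}
Let \((c_j)\) be dense in \(\cC\) and let \(\eta>0\). Let \(c(y)\) be the first \(c_j\) with \(\dist(y,c_j)\le\dist(y,\cC)+\eta\). This map is Borel. By (a), the law of \(c(Y^n)\) is a mixture on \(\cC\) within distance \(\eps+\eta\) of the law of \(Y^n\). Conversely, a mixture \(\Pi\) on \(\cC\) is within \(\eta\) of its image under \(c\). Mix the systems that (b) provides for the points \(c_j\), with the weights \(\Pi(c=c_j)\). The resulting law of \(Y^n\) is within \(\eps+\eta\) of \(\Pi\).
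\end{proof}

\subsection{A maximal inequality}\label{sec:max}
In this subsection \(C\) is a universal constant. We work on a filtered probability space with measure \(P\) that carries independent cylindrical Brownian motions \(W^1,\dots,W^n\). Let \(\mathcal Q_k\) be the set of all \(Q\ll P\) with \(dQ/dP\in L^2(P)\) under which \(W^k\) is a cylindrical Brownian motion. Note that \(P\in\mathcal Q_k\). Define
\[
\pr_k(\xi):=\sup_{Q\in\mathcal Q_k}E^Q[\xi],\qquad\xi\in L^2(P).
\]
For a pseudometric space \((\Lambda,d)\), set
\[
e_j:=\inf_{\Lambda_j}\sup_{\lambda\in\Lambda}d(\lambda,\Lambda_j),\qquad\ent(\Lambda):=\sum_{j=0}^\infty2^{j/2}e_j.
\]
The infimum is over subsets with \(|\Lambda_0|=1\) and \(|\Lambda_j|\le2^{2^j}\).

\begin{proposition}\label{prop:max}
Let \(\ent(\Lambda)<\infty\) and \(\gamma>0\). For \(k\le n\) and \(\lambda\in\Lambda\), let \(\xi^k_\lambda\in L^2(P)\) with \(\pr_k(\xi^k_\lambda)<\infty\). Let \(0\le\Gamma^k\in L^8(P)\), and suppose that
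\[
|\xi^k_\lambda-\xi^k_{\lambda'}|\le d(\lambda,\lambda')\,\Gamma^k,\qquad\pr_k\big((\Gamma^k)^4\big)\le\gamma^4.
\]
Then
\[
E\Big[\sup_{\lambda\in\Lambda}\sum_{k=1}^n\big(\xi^k_\lambda-\pr_k(\xi^k_\lambda)\big)\Big]\le C\gamma\,\ent(\Lambda)\sqrt n.
\]
\end{proposition}

No independence of the variables \(\xi^k_\lambda\) is assumed. The proof uses two lemmas. The first is a version of the superhedging duality.

\begin{lemma}\label{lem:hedge}
Let \(\xi\in L^2(P)\) with \(\pr_k(\xi)<\infty\), and let \(\eta>0\). There are a progressive \(\bU\)-valued process \(Z\) with \(E\int_0^T\|Z_t\|_\bU^2\,dt<\infty\) and a random variable \(r\ge0\) with \(E[r^2]\le\eta^2\) such that
\[
\xi\le\pr_k(\xi)+\int_0^T\la Z_t,dW^k_t\ra_\bU+r.
\]
\end{lemma}

\begin{proof}
The differences of such integrals and nonnegative elements of \(L^2(P)\) form a convex cone. It suffices to show that \(\xi-\pr_k(\xi)\) lies in its closure. Otherwise the Hahn--Banach theorem gives \(D\in L^2(P)\) that is nonpositive on the cone and satisfies \(E[D(\xi-\pr_k(\xi))]>0\). Then \(D\ge0\), \(D\neq 0\), and \(D\) is orthogonal to all the integrals. Normalize \(E[D]=1\) and put \(dQ=D\,dP\). Elementary integrands show that the coordinates of \(W^k\) are \(Q\)-martingales. Their covariations are the same as under \(P\), so \(Q\in\mathcal Q_k\) by L\'evy's theorem. This contradicts \(E^Q[\xi]>\pr_k(\xi)\).
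\end{proof}

We call a continuous supermartingale \(Y\) \emph{\(k\)-admissible} if \(E[\sup_t|Y_t|]<\infty\) and its martingale part is a stochastic integral with respect to \(W^k\). This class is stable under nonnegative linear combinations. By Tanaka's formula it is stable under minima. With \(Y\) it contains \(Y_{\cdot\wedge\tau'}-Y_{\cdot\wedge\tau}\), for stopping times \(\tau\le\tau'\).

\begin{lemma}\label{lem:chain}
Let \(\Lambda\) be finite, and let \(U^k_\lambda\) be \(k\)-admissible with \(U^k_\lambda(0)=0\). Let \(I^k\) be \(\{0,1\}\)-valued random variables with \(\sum_kE[I^k]\le\bar n\). If
\[
\sup_{t\le T}|U^k_\lambda(t)-U^k_{\lambda'}(t)|\le d(\lambda,\lambda')\,I^k
\]
for all \(k,\lambda,\lambda'\), then
\[
E\Big[\max_{\lambda\in\Lambda}\sum_{k=1}^nU^k_\lambda(T)\Big]\le C\,\ent(\Lambda)\sqrt{\bar n}.
\]
\end{lemma}

\begin{proof}
Write the Doob--Meyer decomposition as \(U^k_\lambda=M^k_\lambda-B^k_\lambda\), with \(B^k_\lambda\) increasing from zero. Let \(U_\lambda,M_\lambda,B_\lambda\) be the sums over \(k\) of the terminal values, and set \(N:=\sum_kI^k\). Then
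\[
E[M_\lambda]=0,\qquad B_\lambda\ge0,\qquad|U_\lambda-U_{\lambda'}|\le d(\lambda,\lambda')N.
\]

\emph{Step 1: An exponential bound.} Let \(d(\lambda,\lambda')\le\eps\) and \(0<\vartheta\le1/(4\eps)\). Fix \(k\), and put \(D:=U^k_\lambda-U^k_{\lambda'}\) and \(L:=M^k_\lambda-M^k_{\lambda'}\). It\^o's formula for \(D^2\) gives
\begin{equation}\label{eq:qv}
\la L\ra_T\le\eps^2I^k-2\int_0^TD\,dL+2\eps\big(B^k_\lambda(T)+B^k_{\lambda'}(T)\big).
\end{equation}
Set \(\widetilde L^k:=\int_0^\cdot(\vartheta-4\vartheta^2D)\,dL\). The integrand is bounded by \(2\vartheta\), so \(\frac12\la\widetilde L^k\ra\le2\vartheta^2\la L\ra\). We insert \eqref{eq:qv}. The integrals \(\int D\,dL\) cancel, and we obtain
\[
\widetilde L^k_T-\tfrac12\la\widetilde L^k\ra_T\ge\vartheta L_T-2\vartheta^2\eps^2I^k-4\vartheta^2\eps\big(B^k_\lambda(T)+B^k_{\lambda'}(T)\big).
\]
The local martingales \(\widetilde L^1,\dots,\widetilde L^n\) are orthogonal, and the stochastic exponential of their sum has expectation at most one. Therefore
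\begin{equation}\label{eq:exp}
E\exp\Big(\vartheta(M_\lambda-M_{\lambda'})-2\vartheta^2\eps^2N-4\vartheta^2\eps(B_\lambda+B_{\lambda'})\Big)\le1.
\end{equation}

\emph{Step 2: Chaining.} Choose sets \(\Lambda_j\) that attain \(e_j\), and let \(\lambda_j\) be a point of \(\Lambda_j\) nearest to \(\lambda\). The point \(\lambda_0\) does not depend on \(\lambda\). If \(\bar n<2^{13}\), the claim follows from \(U_\lambda\le M_{\lambda_0}+e_0N\). Otherwise choose \(J\ge1\) with \(2^J\le2^{-12}\bar n<2^{J+1}\). For \(1\le j\le J\), put
\[
\eps_j:=2e_{j-1},\qquad s_j:=(2^j/\bar n)^{1/2}.
\]
Then \(d(\lambda_j,\lambda_{j-1})\le\eps_j\), \(s_j\le2^{-6}\) and \(\sum_js_j\le2^{-4}\). Indices with \(\eps_j=0\) contribute nothing and are omitted below.

There are at most \(2^{2^{j+1}}\) ordered pairs of the form \((\lambda_j,\lambda_{j-1})\) or \((\lambda_{j-1},\lambda_j)\). Let \(\ell_j\) be the logarithm of the sum, over these pairs, of the exponentials in \eqref{eq:exp} with \(\eps=\eps_j\) and \(\vartheta=s_j/\eps_j\). By Jensen's inequality, \(E[\ell_j]\le2^{j+1}\). By the definition of \(\ell_j\), for all \(\lambda\),
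\begin{equation}\label{eq:link}
|M_{\lambda_j}-M_{\lambda_{j-1}}|\le\eps_j\big(\ell_j/s_j+2s_jN\big)+4s_j\big(B_{\lambda_j}+B_{\lambda_{j-1}}\big).
\end{equation}

\emph{Step 3: Absorbing the increasing parts.} Let \(\Sigma_\lambda:=\sum_{j=1}^J|M_{\lambda_j}-M_{\lambda_{j-1}}|\). For \(i\in\{j-1,j\}\) we have \(d(\lambda_i,\lambda_J)\le\eps_j\), and so
\[
B_{\lambda_i}=B_{\lambda_J}+(M_{\lambda_i}-M_{\lambda_J})-(U_{\lambda_i}-U_{\lambda_J})\le B_{\lambda_J}+\Sigma_\lambda+\eps_jN.
\]
Summing \eqref{eq:link} over \(j\) yields
\[
\Sigma_\lambda\le\Xi+\tfrac12(B_{\lambda_J}+\Sigma_\lambda),\qquad\Xi:=\sum_{j=1}^J\eps_j\big(\ell_j/s_j+10s_jN\big).
\]
Thus \(\Sigma_\lambda\le2\Xi+B_{\lambda_J}\), and
\[
U_\lambda\le U_{\lambda_J}+e_JN\le M_{\lambda_0}+\Sigma_\lambda-B_{\lambda_J}+e_JN\le M_{\lambda_0}+2\Xi+e_JN.
\]
The right hand side does not depend on \(\lambda\). Its expectation is at most
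\[
24\sqrt{\bar n}\sum_{j=1}^J2^{j/2}\eps_j+2^{(J+13)/2}e_J\sqrt{\bar n}\le C\,\ent(\Lambda)\sqrt{\bar n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
By scaling we may take \(\gamma=1\). The sum in the claim is Lipschitz in \(\lambda\), and \(\Lambda\) is separable. Passing to a subset at most doubles the numbers \(e_j\). By monotone convergence, we may therefore assume that \(\Lambda\) is finite. Fix \(\eta>0\).

\emph{Step 1: An envelope.} Lemma~\ref{lem:hedge}, applied to \((\Gamma^k)^4\), gives a \(k\)-admissible martingale \(\widetilde R^k\) with
\[
\widetilde R^k_0=2,\qquad\widetilde R^k_T\ge1+(\Gamma^k)^4-r^k,\qquad E[(r^k)^2]\le\eta^2.
\]
Stop it when it reaches \(1/2\), and let \(R^k\) be the fourth root of the stopped process. By It\^o's formula, \(R^k\) is \(k\)-admissible. By Doob's inequality,
\begin{equation}\label{eq:tail}
P\big(\sup\nolimits_tR^k_t\ge a\big)\le2a^{-4},\qquad a>0.
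\end{equation}
Since \(\widetilde R^k_t\ge1-E[r^k\,|\,\cF_t]\), the level \(1/2\) is reached with probability at most \(2\eta\). If it is not reached and \(r^k\le1\), then \(R^k_T\ge\Gamma^k\). Hence \(E[(\Gamma^k-R^k_T)^+]\to0\) as \(\eta\to0\).

\emph{Step 2: Hedges that are Lipschitz in \(\lambda\).} Lemma~\ref{lem:hedge} also gives \(k\)-admissible martingales \(S^k_\lambda\) with
\[
S^k_\lambda(0)=\pr_k(\xi^k_\lambda),\qquad\xi^k_\lambda\le S^k_\lambda(T)+r^k_\lambda,\qquad E[(r^k_\lambda)^2]\le\eta^2.
\]
Define
\[
Y^k_\lambda:=\min_{\lambda'\in\Lambda}\big(S^k_{\lambda'}+d(\lambda,\lambda')R^k\big).
\]
These processes are \(k\)-admissible, and \(|Y^k_\lambda-Y^k_{\lambda'}|\le d(\lambda,\lambda')R^k\). Moreover, \(Y^k_\lambda(0)\le\pr_k(\xi^k_\lambda)\) and
\[
Y^k_\lambda(T)\ge\xi^k_\lambda-\max_{\lambda'}r^k_{\lambda'}-\diam(\Lambda)\,(\Gamma^k-R^k_T)^+.
\]
The last two terms vanish in \(L^1\) as \(\eta\to0\). So it suffices to prove that
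\begin{equation}\label{eq:goal}
E\Big[\max_\lambda\sum_k\big(Y^k_\lambda(T)-Y^k_\lambda(0)\big)\Big]\le C\,\ent(\Lambda)\sqrt n.
\end{equation}

\emph{Step 3: Splitting time.} Let \(\tau^k_0:=0\) and \(\tau^k_i:=\inf\{t\colon R^k_t\ge2^i\}\wedge T\) for \(i\ge1\). Since \(R^k_0<2\), we have \(R^k\le2^{i+1}\) on \([0,\tau^k_{i+1}]\). Hence, for fixed \(i\ge0\), the processes
\[
U^k_\lambda:=2^{-i-2}\big(Y^k_\lambda(\cdot\wedge\tau^k_{i+1})-Y^k_\lambda(\cdot\wedge\tau^k_i)\big)
\]
satisfy the hypothesis of Lemma~\ref{lem:chain} with \(I^k=\mathbf 1_{\{\tau^k_i<T\}}\). By \eqref{eq:tail} we can take \(\bar n=2n\,16^{-i}\). Summing over \(i<i_0\) gives
\[
E\Big[\max_\lambda\sum_k\big(Y^k_\lambda(\tau^k_{i_0})-Y^k_\lambda(0)\big)\Big]\le C\,\ent(\Lambda)\sqrt n\sum_{i\ge0}2^{i}4^{-i}.
\]
Almost surely, \(\tau^k_{i_0}=T\) for large \(i_0\). Dominated convergence yields \eqref{eq:goal}.
\end{proof}

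\subsection{Proof of Theorem~\ref{thm:main} (i) and (ii)}\label{sec:first}
Fix a smooth map \(\varphi_0\) with values in \(\bK_0\). Put \(\delta:=\delta(\varphi_0)\), and write \(\tilde z^\mu_t:=\int\varphi_0(X_t)\,d\mu\). From now on, \(C\) depends only on \(T\) and \(\kappa\), while \(C_0\ge1\) may also depend on \(q\), \(\|x\|_\bH\) and \(\varphi_0\). We abbreviate
\[
\eps:=\delta+C_0n^{-1/2}.
\]
We shall bound both Hausdorff distances by \(C\eps\). The theorem then holds with \(\eps_n\) equal to the infimum of these bounds over \(\varphi_0\), and \(\eps_n\to0\) by Condition~\ref{cond:1}~(iii).

\begin{proposition}\label{prop:shadow}
Every \(n\)-particle system satisfies \(E\big[\dist\big((\mu^n,\Delta^n),\hC^0\big)\big]\le C\eps\).
\end{proposition}

\begin{proof}
\emph{Step 1: The mean field lies near a compact set.} For any solution, It\^o's formula splits \(\varphi_0(X)\) into an absolutely continuous process \(A\), with \(A_0=\varphi_0(x)\), and a stochastic integral with respect to \(W\). By Condition~\ref{cond:1}~(i) and Lemma~\ref{lem:mom}, the second moment of this integral is at most \(C_0\). Moreover,
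\[
\Gamma:=1+\|A_0\|_\bK+\Var(A)\le C_0\Big(1+\sup_t\|X_t\|_\bH^{q\vee2}\Big)\Big(1+\int_0^T\cN(X_t)\,dt\Big)
\]
has moments of all orders. Choose \(\gamma\le C_0\) such that \(E[\Gamma^4]\le\gamma^4\) for all solutions.

Let \(A^k\) and \(\Gamma^k\) belong to the \(k\)-th particle, and let \(\bar A\) and \(\bar\Gamma\) be their averages. By Lemma~\ref{lem:ops}~(a), the \(k\)-th particle is a solution under every \(Q\in\mathcal Q_k\). Hence
\begin{equation}\label{eq:underQ}
\pr_k\big((\Gamma^k)^4\big)\le\gamma^4,\qquad E^Q[A^k_t]=E^Q[\varphi_0(X^k_t)]\quad\text{for }Q\in\mathcal Q_k.
\end{equation}
Proposition~\ref{prop:max} with \(\Lambda=\{0,1\}\) and \(\xi^k_\lambda=\lambda\Gamma^k\) gives \(E[(\bar\Gamma-\gamma)^+]\le C_0n^{-1/2}\).

Let \(\mathcal Z\) be the set of continuous paths \(z\colon[0,T]\to\bK_0\) with \(\|z_0\|_\bK+\Var(z)\le\gamma\). The random path \(z^*:=(1\wedge\gamma/\bar\Gamma)\bar A\) lies in \(\mathcal Z\), and \(\|\bar A-z^*\|_T\le\sqrt T(\bar\Gamma-\gamma)^+\). The stochastic integrals of different particles are orthogonal, so \(E\|\tilde z^{\mu^n}-\bar A\|_T\le C_0n^{-1/2}\). Finally, \(E\|z^{\mu^n}-\tilde z^{\mu^n}\|_T\le\delta\), because each particle is a solution. Altogether,
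\begin{equation}\label{eq:r}
r:=\|z^{\mu^n}-\bar A\|_T+\|\bar A-z^*\|_T\qquad\text{satisfies}\qquad E[r]\le\eps.
\end{equation}

\emph{Step 2: The dual variables.} Let \(\Lambda\) be the set of triples \(\lambda=(z,f,c)\), where \(z\in\mathcal Z\), \(f\) lies in the unit ball of \(L^2([0,T];\bK_0^*)\), and \(c=(c_i)_{i\ge0}\) has entries in \([-1,1]\). Define
\[
\xi^k_\lambda:=\int_0^T\la f_t,A^k_t\ra\,dt+\sum_{i\ge1}2^{-i}c_i\,\psi_i(X^k,\alpha^k)+c_0\|\zeta^k-z\|_T.
\]
With \(If(t):=\int_t^Tf_s\,ds\), the first term equals \(\la If(0),A^k_0\ra+\int_0^T\la If(t),dA^k_t\ra\). Therefore \(|\xi^k_\lambda-\xi^k_{\lambda'}|\le d(\lambda,\lambda')\Gamma^k\), where
\[
d(\lambda,\lambda'):=\|If-If'\|_\infty+\|z-z'\|_T+\sum_{i\ge1}2^{-i}|c_i-c_i'|+\sqrt T(1+\gamma)|c_0-c_0'|.
\]
The functions \(If\) have bounded variation and are \(\frac12\)-H\"older, with uniform constants. So Lemma~\ref{lem:cover} applies to the first two terms. For the variable \(c\), the logarithm of the covering number at scale \(\eta\) is \(O(\log^2(1/\eta))\). Hence \(\Lambda\) can be covered by \(\exp(C_0\eta^{-4/3})\) balls of radius \(\eta\). It follows that \(e_j\le C_02^{-3j/4}\) and \(\ent(\Lambda)\le C_0\). By Proposition~\ref{prop:max},
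\begin{equation}\label{eq:Ups}
\Upsilon:=\sup_{\lambda\in\Lambda}\frac1n\sum_{k=1}^n\big(\xi^k_\lambda-\pr_k(\xi^k_\lambda)\big)\qquad\text{satisfies}\qquad E[\Upsilon]\le C_0n^{-1/2}.
\end{equation}

\emph{Step 3: Duality.} Give \(L^2([0,T];\bK_0)\times\ell^1\times\bR\) the sum norm. Its dual unit ball consists of the pairs \((f,c)\) above. For deterministic \(z\in\mathcal Z\), let \(\mathcal S(z)\) be the set of vectors
\[
\Big(\tilde z^m,\ (2^{-i}m(\psi_i))_{i\ge1},\ E'\|\zeta-z\|_T\Big).
\]
Here \(m\) and \(\zeta\) are the law and the input of an arbitrary solution, and \(E'\) is the expectation on its probability space. The set \(\mathcal S(z)\) is nonempty, and it is convex by Lemma~\ref{lem:ops}~(b). By Lemma~\ref{lem:ops}~(a) and \eqref{eq:underQ}, its support function at \((f,c)\) is at least \(\pr_k(\xi^k_{(z,f,c)})\), for every \(k\). Lemma~\ref{lem:dist} now shows that, almost surely, for all \(z\in\mathcal Z\), the vector
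\[
\Big(\bar A,\ (2^{-i}\mu^n(\psi_i))_{i\ge1},\ \frac1n\sum_k\|\zeta^k-z\|_T\Big)
\]
has distance at most \(\Upsilon\) from \(\mathcal S(z)\).

Fix a realization and \(\eta>0\), and take \(z=z^*\). We obtain a solution, with law \(m\), input \(\zeta\) and defect \(\Delta\), such that
\[
\|\bar A-\tilde z^m\|_T+\sum_{i\ge1}2^{-i}|\mu^n(\psi_i)-m(\psi_i)|+\Big|\frac1n\sum_k\|\zeta^k-z^*\|_T-E'\|\zeta-z^*\|_T\Big|\le\Upsilon+\eta.
\]
Since \(\|z^m-\tilde z^m\|_T\le\delta\), both \(\sd(\mu^n,m)\) and \(\|z^*-z^m\|_T\) are at most \(\Upsilon+\eta+r+\delta\). Furthermore,
\[
|\Delta^n-\Delta|\le\|z^{\mu^n}-z^*\|_T+\Upsilon+\eta+\|z^*-z^m\|_T\le2(\Upsilon+\eta+r+\delta).
\]
Letting \(\eta\to0\), we get \(\dist((\mu^n,\Delta^n),\hC^0)\le3(\Upsilon+r+\delta)\). The claim follows from \eqref{eq:r} and \eqref{eq:Ups}.
\end{proof}

For the other direction, take \(n\) independent copies of a solution with law \(m\) and defect \(\Delta\). Comparing \(\varphi\) with \(\varphi_0\) and computing a variance in \(\bK_0\), we get
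\begin{equation}\label{eq:iid}
\big(E\|z^{\mu^n}-z^m\|_T^2\big)^{1/2}\le2\delta+C_0n^{-1/2}.
\end{equation}
Also \(E|\mu^n(\psi_i)-m(\psi_i)|\le n^{-1/2}\), and
\[
E|\Delta^n-\Delta|\le E\|z^{\mu^n}-z^m\|_T+2\sqrt T\,n^{-1/2}.
\]
Thus \(E[\sd(\mu^n,m)+|\Delta^n-\Delta|]\le C\eps\). Together with Proposition~\ref{prop:shadow} and Lemma~\ref{lem:red}, this proves (i). Part (ii) follows, since \((\mu,r)\mapsto G(\mu)-Kr\) is \((1\vee K)\)-Lipschitz. \qed

\subsection{Changing the input}
We now also assume Condition~\ref{cond:2}. Let \((X,\alpha,\zeta,W)\) be a solution under \(P\), and let \(\zeta'\) be another progressive \(\bB\)-valued process. Define
\[
u_t:=h(t,\alpha_t,X_t,\zeta'_t)-h(t,\alpha_t,X_t,\zeta_t),\qquad D_t:=\exp\Big(\int_0^t\la u_s,dW_s\ra_\bU-\frac12\int_0^t\|u_s\|_\bU^2\,ds\Big).
\]
As \(u\) is bounded, \(dP^{\zeta'}:=D_T\,dP\) defines a probability measure, under which \(W':=W-\int_0^\cdot u_s\,ds\) is a cylindrical Brownian motion.

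\begin{lemma}\label{lem:gir}
The tuple \((X,\alpha,\zeta',W')\) is a solution under \(P^{\zeta'}\), and
\begin{equation}\label{eq:TV}
E|D_t-1|\le C\,E\Big[\Big(\int_0^t\|\zeta'_s-\zeta_s\|_\bK^2\,ds\Big)^{1/2}\Big].
\end{equation}
Changing the input first to \(\zeta'\) and then to \(\zeta''\) gives the measure \(P^{\zeta''}\).
\end{lemma}

\begin{proof}
Substitute \(dW=dW'+u\,dt\) in \eqref{eq:state} and \eqref{eq:energy}. By Condition~\ref{cond:2}, the new terms turn the input \(\zeta\) into \(\zeta'\), both in \(b\) and in \(\rho\). The last claim follows by multiplying the densities.

For \eqref{eq:TV}, let \(\tau\) be the first time at which \(D\) reaches \(2\). Then \((1-D_t)^+\le|1-D_{t\wedge\tau}|\). By the Burkholder--Davis--Gundy inequality,
\[
E|D_t-1|=2E[(1-D_t)^+]\le C\,E\Big[\Big(\int_0^{t\wedge\tau}D_s^2\|u_s\|_\bU^2\,ds\Big)^{1/2}\Big].
\]
It remains to use \(D\le2\) on \([0,\tau]\) and \(\|u\|_\bU\le\kappa\|\zeta'-\zeta\|_\bK\).
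\end{proof}

\begin{lemma}\label{lem:fix}
For every \((m,\Delta)\in\hC^0\) there is an \(m'\in\cC^0\) with \(\sd(m,m')\le C\Delta\).
\end{lemma}

\begin{proof}
Take a solution under \(P\) with law \(m\), input \(\zeta\) and defect \(\Delta\). For a deterministic input \(y\) in the complete space \(L^2([0,T];\bB)\), let \(\Psi(y)_t:=E^{P^y}[\varphi(X_t)]\). Lemma~\ref{lem:gir}, applied under \(P^y\), gives
\[
\|\Psi(y)_t-\Psi(y')_t\|_\bK^2\le C\int_0^t\|y_s-y'_s\|_\bK^2\,ds.
\]
So \(\Psi\) is a \(\frac12\)-contraction for the \(L^2\)-norm with weight \(e^{-4Ct}\). Let \(y^*\) be its fixed point. The law \(m'\) of \((X,\alpha)\) under \(P^{y^*}\) lies in \(\cC^0\).

Since \(z^m_t=E^P[\varphi(X_t)]\), \eqref{eq:TV} yields \(\|\Psi(z^m)-z^m\|_T\le C\Delta\). The contraction property then gives \(\|y^*-z^m\|_T\le C\Delta\). By \eqref{eq:TV} again, the total variation distance of \(P^{y^*}\) and \(P\) is at most \(C\,E^P\|y^*-\zeta\|_T\le C\Delta\). Up to a factor \(1+\sqrt T\), this distance dominates \(\sd(m,m')\).
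\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (iii), (iv) and (v)}
By Condition~\ref{cond:1}~(ii) and Lemma~\ref{lem:fix}, \(\cC^0\ne\emptyset\). We verify the two hypotheses of Lemma~\ref{lem:red}.

For an exact system, Lemma~\ref{lem:fix} gives
\[
\dist(\mu^n,\cC^0)\le C\dist\big((\mu^n,0),\hC^0\big).
\]
So Proposition~\ref{prop:shadow} yields \(E[\dist(\mu^n,\cC^0)]\le C\eps\).

Conversely, let \(m\in\cC^0\). Under a measure \(P\), take \(n\) independent copies of a solution with law \(m\) and input \(z^m\). Change all inputs simultaneously to the progressive process \(z^{\mu^n}\). To do so, multiply the \(n\) densities from Lemma~\ref{lem:gir}, with shifts \(u^1,\dots,u^n\). Under the resulting measure \(Q\), the shifted noises are independent cylindrical Brownian motions, and we have an exact \(n\)-particle system. In particular, \(\cR^n\ne\emptyset\).

Let \(H_t\) be the relative entropy of \(Q\) with respect to \(P\) on \(\cF_t\), and let \(Y_t:=\|z^{\mu^n}_t-z^m_t\|_\bK\). By Girsanov's theorem and Lemma~\ref{lem:conc},
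\begin{align*}
\frac{H_t}n=\frac1{2n}\sum_{k=1}^nE^Q\int_0^t\|u^k_s\|_\bU^2\,ds&\le\frac{\kappa^2}2\int_0^tE^Q[Y_s^2]\,ds\\
&\le\kappa^2\int_0^t\Big(E^P[Y_s^2]+\frac{4(H_s+1)}n\Big)\,ds.
\end{align*}
Gronwall's lemma and \eqref{eq:iid} give \(H_T/n\le C\eps^2\). Using Lemma~\ref{lem:conc} once more,
\[
E^Q\|z^{\mu^n}-z^m\|_T^2\le C\eps^2,\qquad\sup_iE^Q|\mu^n(\psi_i)-m(\psi_i)|^2\le C\eps^2.
\]
Hence \(E^Q[\sd(\mu^n,m)]\le C\eps\). Lemma~\ref{lem:red} proves (iii), and (iv) is an immediate consequence. For (v), take \(\varphi_0=\varphi\), so that \(\delta=0\). \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let \(w\) be a bounded continuous adapted process. The scalar equation
\begin{equation}\label{eq:ode}
y'_t=\beta(\sigma W_t+y_te)+w_t,\qquad y_0=0,
\end{equation}
has a minimal solution. It is adapted, being the increasing limit of the solutions for the Lipschitz inf-convolutions of the right hand side. For \(w=\zeta^2\), the process \(X=\sigma W+ye\) solves \eqref{eq:sharp}. In particular, Condition~\ref{cond:1} holds.

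If \(e=\sigma u\), then Condition~\ref{cond:2} holds with \(h=z^2u\). So (b) follows from Theorem~\ref{thm:main}~(iv), with \(\psi_1\) a multiple of \(g(X_T)\).

Now suppose that \(e\notin\sigma(\bU)\). All scalar products below are those of \(\bH\).

\emph{Step 1: The drift.} There is no constant \(c\) with \(|\la\ell,e\ra|\le c\|\sigma^*\ell\|_\bU\) for all \(\ell\in\bH\), since otherwise the Riesz theorem would give \(e\in\sigma(\bU)\). Given \(\eta>0\), we can therefore choose \(\ell_j\in\bH\), \(j\ge0\), with \(\la\ell_j,e\ra=1\) and \(\|\sigma^*\ell_j\|_\bU\le\eta4^{-j}\). Let
\[
Z:=\{y\in\bH\colon|\la\ell_j,y\ra|\le2^{-j}\text{ for all }j\}.
\]
By Kolmogorov's inequality, \(\sigma W\) stays in \(Z\) on \([0,T]\) with probability at least \(1-2T\eta^2\). With \(\chi(r):=(r\vee0)\wedge1\), define
\[
\beta(y):=\sup_{j\ge0}2^{-j/2}\chi\big(2^j|\la\ell_j,y\ra|-1\big).
\]
This function is a uniform limit of continuous functions. It takes values in \([0,1]\) and vanishes on \(Z\). We claim that
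\begin{equation}\label{eq:peano}
\beta(y+re)\ge\omega(r):=\sqrt{(r\wedge3)/6},\qquad y\in Z,\ r>0.
\end{equation}
Indeed, let \(j\ge0\) be minimal with \(2^jr\ge3\). Then \(2^j|\la\ell_j,y+re\ra|\ge2\), and so \(\beta(y+re)\ge2^{-j/2}\). Either \(j=0\) or \(2^jr<6\), and \eqref{eq:peano} follows in both cases.

\emph{Step 2: The observable.} There is a vector \(v\) with \(\la v,e\ra=0\) and \(\sigma^*v\ne0\). Otherwise the range of \(\sigma\) would be the line through \(e\). Take \(\varphi(y):=\sin\la v,y\ra\) and \(g:=-\beta\). Every solution has the form \(X=\sigma W+ye\), so \(\varphi(X_t)=\sin\la v,\sigma W_t\ra\).

\emph{Step 3: The mean field value.} By symmetry, \(E[\varphi(X_t)]=0\). So the minimal solution of \eqref{eq:ode} with \(w=0\) gives an element of \(\cC^0\). If \(\sigma W\) stays in \(Z\), this solution is \(y=0\), and \(\beta(X_T)=0\). Therefore
\[
V^0(G)\ge-2T\eta^2.
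\]

\emph{Step 4: The particle value.} Exact systems exist, by \eqref{eq:ode}. In each of them,
\[
z^{\mu^n}_t=\frac1n\sum_{i=1}^n\sin\la v,\sigma W^i_t\ra,
\]
and this variable has no atoms for \(t>0\). As \(\beta\ge0\), almost surely \(y^k_t>0\) for all \(t>0\). If \(\sigma W^k\) stays in \(Z\), then \eqref{eq:peano} gives \((y^k)'\ge\omega(y^k)\). Integrating yields \(y^k_T\ge(T^2/24)\wedge3\), and so \(\beta(X^k_T)\ge\omega(T^2/24)\). Consequently, for all \(n\),
\[
V^n(G)\le-\omega(T^2/24)\,(1-2T\eta^2).
\]
For small \(\eta\) this bound is strictly below \(-2T\eta^2\). Hence (b) fails. \qed

\appendix
\section{Auxiliary results}\label{sec:app}

The first lemma is a standard consequence of the Hahn--Banach theorem.

\begin{lemma}\label{lem:dist}
Let \(\mathcal S\) be a nonempty convex subset of a normed space. Then, for every point \(y\),
\[
\dist(y,\mathcal S)=\sup_{\|f\|_*\le1}\Big(f(y)-\sup_{s\in\mathcal S}f(s)\Big).
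\]
\end{lemma}

The second is a weak form of the entropy estimates of Birman and Solomjak \cite{BS}.

\begin{lemma}\label{lem:cover}
Let \(\bK_0\) be a finite dimensional normed space, \(R>0\) and \(0<\eta<1/2\). The continuous paths \(z\colon[0,T]\to\bK_0\) with \(\|z_0\|+\Var(z)\le R\) can be covered by \(\exp(C\eta^{-1}\log(1/\eta))\) balls of radius \(\eta\) in \(L^2\). Those that also have \(\frac12\)-H\"older constant at most \(R\) can be covered by the same number of balls in the uniform norm. The constant depends only on \(T\), \(R\) and \(\bK_0\).
\end{lemma}

\begin{proof}
It suffices to treat real paths. Each is uniformly within \(\eta\) of a step function with values in \(\eta\mathbb Z\) and at most \(C/\eta\) jumps, all of size \(\eta\). Move each jump to the next point of a grid of mesh \(\eta^3\). This adds an error of at most \(C\eta^{3/2}\) in \(L^2\), and in the uniform norm if the path is H\"older. There are at most \((C/\eta^3)^{C/\eta}\) such step functions. Finally, rescale \(\eta\).
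\end{proof}

\begin{lemma}\label{lem:conc}
Let \(\theta^1,\dots,\theta^n\) be independent with law \(m\) under \(P\). Let \(f\) be Borel with values in the unit ball of a separable Banach space, and set \(Y:=\|\frac1n\sum_kf(\theta^k)-m(f)\|\). Suppose that \(Y\) is measurable for a \(\sigma\)-field on which \(Q\) has relative entropy \(H\) with respect to \(P\). Then
\[
E^Q[Y^2]\le2E^P[Y^2]+\frac{8(H+1)}n.
\]
\end{lemma}

\begin{proof}
The bounded differences inequality \cite[Theorem~6.2]{BLM} gives \(P(Y-E^P[Y]\ge r)\le e^{-nr^2/2}\). Hence \(Z:=\frac n4\big((Y-E^P[Y])^+\big)^2\) satisfies \(E^P[e^Z]\le2\). By the entropy inequality, \(E^Q[Z]\le H+\log2\). Now use \(Y^2\le2(E^P[Y])^2+8Z/n\).
\end{proof}

\end{document}
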